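\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{proposition}{\bf Proposition}[section]
\def\eps{\varepsilon}
\def\R{\mathbb{R}}
\def\PP{\mathbb{P}}
\def\EE{\mathbb{E}}
\def\cT{\mathcal{T}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cX{\mathcal{X}}
\def\fd{\mathfrak{d}}
\def\fe{\mathfrak{e}}
\def\fn{\mathfrak{n}}
\def\sy{\mathsf{y}}
\renewcommand{\div}{\mathrm{div}\,}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\fin}{\hfill $\square$}

\title{Global solutions or stable blow-up:\\ a dichotomy for differential viscoelastic models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider all the Oldroyd-type laws to which Larson's cubic term is added, for a fluid with solvent viscosity filling~$\R^3$. One polynomial in the coefficients decides their behavior. If it vanishes, the stress of an initially relaxed fluid stays bounded, and solutions are global when the convective term is omitted. If it does not, an open set of smooth data blows up in finite time, without forcing, with or without the convective term. This set contains stress-free data whose velocity is compactly supported and arbitrarily small in~$H^{1/2}$. The algebraic condition is equivalent to the second law of thermodynamics, in the form that no work can be extracted from the relaxed fluid. In particular, the non-stretching Rolie-Poly model blows up for every positive value of its constraint release parameter.
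\end{abstract}

\section{Introduction}

The velocity~$v$, pressure~$p$ and extra-stress~$\sigma$ of an incompressible polymer solution in~$\R^3$ satisfy, in dimensionless form,
\begin{equation}\label{NS}
\partial_t v+\theta\, v\cdot\nabla v-\Delta v+\nabla p=\div\sigma,\qquad \div v=0.
\end{equation}
The value $\theta=1$ gives the Navier-Stokes equations, and $\theta=0$ omits the convective term. We write $D$ and~$W$ for the symmetric and skew parts of~$\nabla v$.

\paragraph{A family of constitutive laws.}
We close~\eqref{NS} by
\begin{equation}\label{law}
\begin{aligned}
(\partial_t+v\cdot\nabla)\sigma-W\sigma+\sigma W={}&(b+\alpha\,\tr\sigma)D+\xi(D\sigma+\sigma D)+\beta(D:\sigma)I\\
&-\eps(D:\sigma)\sigma-r\sigma,
\end{aligned}
\end{equation}
where $b>0$, $\eps>0$, $r\ge0$ and $\xi,\alpha,\beta\in\R$. The first line contains every isotropic term that is linear in~$D$ and affine in~$\sigma$, as in Oldroyd's general law~\cite{Oldroyd}. The cubic term is Larson's~\cite{Larson}. The family includes the partially extending strand convection (PEC) model and the non-stretching form of the Rolie-Poly model~\cite{LG,RR} for entangled polymers.

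\paragraph{What is known.}
Strong solutions of Oldroyd-type systems exist locally in time, and globally for small data~\cite{GS,CM}. For large data, Chupin~\cite{Chupin} showed that Larson's term bounds the stress in the PEC model. He deduced global regularity on the torus, in two dimensions and in three dimensions with $\theta=0$. He also gave an example, with a prescribed velocity, in which a law of Rolie-Poly type loses positivity. He suggested that such models have no global solutions, and asked how good models can be recognized.

On the negative side, Chen, Wang and Peterson~\cite{CWP} found two simple flows in which the non-stretching Rolie-Poly model predicts an infinite shear rate in finite time. That model is known to raise thermodynamic difficulties~\cite{AIChE}. Links between non-potential laws, perpetual motion and instability are classical~\cite{Bernstein,LM,KL}. We know of no earlier proof of blow-up for the unforced Cauchy problem \eqref{NS}--\eqref{law}. The recent singular solutions of the Navier-Stokes equations~\cite{OpenAI,LR} use an external force, and play no role here.

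\paragraph{The dichotomy.}
Set
\[\fd=\eps b+2\xi(\alpha+\beta)+3\alpha\beta .\]

\begin{theorem}\label{th:main}
Let $\theta\in\{0,1\}$. The following are equivalent.
\begin{enumerate}
\item[(i)] $\xi\,\fd=0$.
\item[(ii)] For every piecewise continuous history of traceless velocity gradients, a fluid element starting from $\sigma=0$ satisfies $\int_0^t\sigma:D\ge0$ as long as $\sigma$ is defined.
\item[(iii)] Every smooth solution of \eqref{NS}--\eqref{law} with $\sigma|_{t=0}=0$ has bounded stress on its whole interval of existence.
\end{enumerate}
If $\theta=0$, they are also equivalent to:
\begin{enumerate}
\item[(iv)] Every smooth solution with $\sigma|_{t=0}=0$ is global.
\end{enumerate}
If $\xi\,\fd\neq0$, an open set of smooth data, containing stress-free data, blows up in finite time.
\end{theorem}

Theorem~\ref{th:blow} below describes the singularity. The implication from bounded stress to~(iv) is the argument of~\cite{Chupin,Constantin}. The classification and the blow-up are the new results.

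\paragraph{Why does a singularity form?}
The law~\eqref{law} is a Riccati equation, so $\sigma=Y/w$ where $(Y,w)$ solves a linear system. When $\xi\fd\ne0$, a Lie algebra computation shows that a finite deformation can bring $w$ to zero. We realize such a deformation by a small Navier-Stokes flow with many scales.

The main difficulty is that the stress reacts on the flow before it becomes infinite. The reaction is nonlocal, and inertia and viscosity both enter it at leading order. We arrange for the stress to concentrate in a thin ellipsoid, where the reaction is nearly local and accelerates the growth. The nonlocal corrections are small but not integrable in logarithmic time. A positivity property shows that they make the ellipsoid thinner, and this closes the argument.

Three ideas are borrowed. Lie brackets were used to study reachable stresses in~\cite{Wilson}. Many small scales produce a large deformation in~\cite{BL}. Modulation around an ODE profile with a slow drift comes from the semilinear heat equation~\cite{BK,MZ}.

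\paragraph{Plan.}
Section~\ref{sec:family} contains the precise statements and the proofs. Section~\ref{sec:models} applies them to classical models, and Section~\ref{sec:conc} discusses their scope. Notations are collected in the Appendix.

\section{The Oldroyd-Larson family}\label{sec:family}

\subsection{Linear structure of the law}

Along a trajectory, the solution of~\eqref{law} starting from~$0$ is $\sigma=Y/w$, where $(Y,w)$ starts from $(0,1)$ and
\begin{equation}\label{lin}
\begin{aligned}
\dot Y&=WY-YW+(bw+\alpha\,\tr Y)D+\xi(DY+YD)+\beta(D:Y)I-rY,\\
\dot w&=\eps\,D:Y .
\end{aligned}
\end{equation}
This holds as long as $w>0$, and then
\begin{equation}\label{work}
\int_0^t\sigma:D=\eps^{-1}\log w(t).
\end{equation}
Suppose $r=0$, and let $\mathbb S_0$ be the space of traceless symmetric tensors. Taking the trace in~\eqref{lin} shows that
\[w=1+\eps h,\qquad Y=X+\tfrac13(2\xi+3\beta)hI,\qquad (X,h)\in\mathbb S_0\times\R .\]
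The pair $(X,h)$ starts from $(0,0)$ and follows the affine vector field
\[A_L(X,h)=\big(WX-XW+\xi J_DX+(b+\gamma h)D,\ D:X\big),\qquad L=D+W,\]
where $\gamma=\fd+\frac43\xi^2$ and $J_DX=DX+XD-\frac23(D:X)I$.

Let $\mathcal G$ be the connected Lie group of affine maps generated by the $e^{A_L}$, $\tr L=0$. For $g\in\mathcal G$, let $Y(g)$ and $w(g)$ be the values associated with $g(0,0)$. Let $\Lambda(g)\in\mathbb S_0$ be the gradient in~$X$ of the $h$-component of $g(X,0)$.

\subsection{Mathematical results}

\begin{proposition}[reachable states]\label{p:alg}
If $\xi\fd=0$, then $w\ge1$ and $|Y|\le Cw$ on~$\mathcal G$. If $\xi\fd\ne0$, then $w$ takes negative values and has no critical point on~$\mathcal G$, and $\{\Lambda=0\}$ is empty or a submanifold of codimension~$5$.
\end{proposition}

We next measure the coupling by a parameter. Let $(P_\eta)$ be the system \eqref{NS}--\eqref{law} with $\eta\,\div\sigma$ in place of $\div\sigma$, and $\eta r$ in place of~$r$. If $\eta>0$ and $(v,\sigma)$ solves $(P_\eta)$, then
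\begin{equation}\label{scale}
\eta^{-1/2}v(t/\eta,x/\sqrt\eta),\qquad \sigma(t/\eta,x/\sqrt\eta)
\end{equation}
solves the original system. In $(P_0)$ the stress is passive.

Take a global smooth velocity of $(P_0)$ and the corresponding fields $Y,w$. We say that it has a \emph{simple pole} at $(t_0,x_0)$ if $w>0$ for $t<t_0$, if $x_0$ is the only zero of $w(t_0,\cdot)$, and if $\partial_tw<0$ and $\nabla^2w$ is positive definite there. At that point we set
\[c=\frac{|\partial_tw|}{|Y|},\qquad N^0=\frac Y{|Y|},\qquad B^0=\frac{\nabla^2w}{2|\partial_tw|}.\]
For a positive definite matrix~$B$ with eigenvalues $B_1\ge B_2\ge B_3$, let $n(B)$ be a unit eigenvector for~$B_1$, and define the \emph{thinness}
\[a(B)=\Big(\frac{1+B_2+B_3}{B_1}\Big)^{1/2}.\]
For a symmetric tensor~$N$, put $Z_N(\omega)=|\PP_\omega N\omega|^2/|\omega|^2$.

Call $(N_*,n_*,\Gamma)$ \emph{admissible} if $N_*$ is a unit symmetric tensor that is not a multiple of~$I$, $n_*$ is a unit vector maximizing~$Z_{N_*}$, and $\Gamma\ge1$. We shall need poles such that
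\begin{equation}\label{H}
\begin{gathered}
a_0:=a(B^0)\le a_*,\qquad |N^0-N_*|+|n(B^0)-n_*|\le a_0,\\
\eps\|\nabla v(t_0)\|_{L^\infty}\le\Gamma c .
\end{gathered}
\end{equation}

\begin{proposition}[thin poles exist]\label{p:pole}
Let $\xi\fd\ne0$ and $\delta_0>0$. There is an admissible triple such that, for every $a_*>0$, some global smooth velocity of $(P_0)$ with $\|v(0)\|_{\dot H^{1/2}}<\delta_0$ has a simple pole satisfying~\eqref{H}.
\end{proposition}

\begin{proposition}[thin poles persist]\label{p:persist}
For every admissible triple there are $k\in\mathbb N$ and $a_*>0$ with the following property. Let $v^\flat$ have a simple pole satisfying~\eqref{H}, and let $\eta>0$ be small enough. Then every smooth solution of $(P_\eta)$ with data close enough to $(v^\flat(0),0)$ in $H^{k+3}\times H^{k+3}$ has a lifespan $T\le t_0+1$. Moreover, there are points $\bar x(t)$, invertible matrices $M(t)$ and a tensor $N_T\ne0$ such that
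\begin{equation}\label{profile}
\lim_{t\to T}\ \sup_{z\in\R^3}\Big|\sqrt{T-t}\;\sigma\big(t,\bar x(t)+M(t)^{-1}z\big)-\frac{N_T}{\sqrt{1+|z|^2}}\Big|=0 .
\end{equation}
\end{proposition}

\begin{theorem}[stable blow-up]\label{th:blow}
Let $\xi\fd\ne0$, $\theta\in\{0,1\}$ and $\delta_0>0$. There are an integer~$k$, a divergence-free field $v_{\rm init}\in C_c^\infty(\R^3)$ with $\|v_{\rm init}\|_{H^{1/2}}<\delta_0$, and a neighborhood of $(v_{\rm init},0)$ in $H^k\times H^k$, such that every smooth solution of \eqref{NS}--\eqref{law} starting in this neighborhood has a lifespan $T<\delta_0$ and satisfies~\eqref{profile}.
\end{theorem}

\subsection{Proofs}

We use the standard local theory, obtained by energy estimates as in~\cite{GS,CM}. For $k\ge3$, the system $(P_\eta)$ is locally well posed in $H^k\times H^k$, and solutions depend continuously on the data and on $\eta\in[0,1]$. The Moser and commutator inequalities give, for $y=\|v\|_{H^k}^2+\|\sigma\|_{H^k}^2$,
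\begin{equation}\label{energy}
y'+\|\nabla v\|_{H^k}^2\le C(\|\sigma\|_{L^\infty})\,(1+\|\nabla v\|_{L^\infty})\,y .
\end{equation}
So a smooth solution continues as long as $\sigma$ and $\nabla v$ are bounded. For $\eta=0$, smooth velocities that are small in $\dot H^{1/2}$ are global, and at positive times their gradient depends continuously, in every $C^j$, on the data in $\dot H^{1/2}$~\cite{Lemarie}.

\subsubsection{Proof of Proposition~\ref{p:alg}}

If $\xi=0$, then $|X|^2=2bh+\gamma h^2$ on the orbit of $(0,0)$. The right side is negative for small $h<0$. By connectedness $h\ge0$, and $|X|\le C(1+h)$.

If $\xi\neq0$ and $\fd=0$, the tensor $\mathsf C=(1+\gamma h/b)I+(2\xi/b)X$ satisfies
\[\dot{\mathsf C}=(W+\xi D)\mathsf C+\mathsf C(W+\xi D)^{\mathsf T}.\]
It is positive definite with determinant~$1$, so $\tr\mathsf C\ge3$. Again $h\ge0$ and $|X|\le C(1+h)$.

Now let $\xi\fd\ne0$, and let $\mathfrak g$ be the Lie algebra of~$\mathcal G$. For $D,E\in\mathbb S_0$, set $(D\wedge E)X=(E:X)D-(D:X)E$. We have
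\[J_DE=J_ED,\qquad E:J_DX=2\,\tr(DEX),\qquad [J_D,J_E]=\mathrm{ad}_{[D,E]}-\tfrac43D\wedge E .\]
Viewing affine fields as matrices acting on $(X,h,1)$, we deduce
\[[A_D,A_E]=\xi^2A_{[D,E]}+\fd\;D\wedge E .\]
Hence $\mathfrak g\supset\mathfrak{so}(\mathbb S_0)$. Write $A_D=\xi J_D+U_D+V_D$, with
\[U_D=((b+\gamma h)D,0),\qquad V_D=(0,D:X).\]
The operator $J_D$ is symmetric, and nonzero for $D\ne0$. Its trace is a rotation invariant linear form in~$D$, hence zero. So $J_D$ lies in the irreducible $14$-dimensional module of $\mathfrak{so}(\mathbb S_0)$, while $U_D+V_D$ lies in a $5$-dimensional one. It follows that $\mathfrak g$ contains $\mathfrak{sl}(\mathbb S_0)$ and all the $U_D+V_D$. Under $\mathfrak{sl}(\mathbb S_0)$, the $U_D$ and the $V_D$ form dual, non-isomorphic modules. Therefore $U_D,V_D\in\mathfrak g$.

Since $e^{tV_D}e^{U_D}(0,0)=(bD,tb|D|^2)$, the function~$w$ takes all real values. At a point of the orbit with $X\ne0$, the field $V_X$ changes~$h$. At a point with $X=0$ we have $b+\gamma h\ne0$, for otherwise that point would be fixed by~$\mathcal G$; then $[U_D,V_D]$ changes~$h$. So $w$ has no critical point.

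Finally, if $\Lambda(g)=0$, the $h$-component of~$g$ is $c_1h+c_2$ with $c_1\neq0$. Thus $\Lambda(ge^{V_D})=c_1D$, and $\Lambda$ is a submersion at~$g$. \fin

\subsubsection{Proof of Proposition~\ref{p:pole}}

\paragraph{Step 1: a generic history.}
A word $(L_1,\dots,L_\nu)$ of traceless matrices defines a history $L(\varrho)=L_j$ for $j-1<\varrho<j$, extended by zero. Let $g(\varrho,\varrho')\in\mathcal G$ be its propagator from $\varrho'$ to~$\varrho$, for $0\le\varrho'\le\varrho\le\nu$, and put $\mathsf w=w\circ g$.

The maps $(L_1,\dots,L_j)\mapsto e^{A_{L_j}}\cdots e^{A_{L_1}}$ are analytic, and their images cover~$\mathcal G$. By Sard's theorem one of them, say for $j=\nu_0$, is a submersion on a dense open set.

Take a word with $\mathsf w(\nu,0)<0$. Cut its letters into such small pieces that $\mathsf w>1/2$ whenever $(\varrho',\varrho)$ meets at most $\nu_0+1$ letters. Both properties survive small perturbations of the word. Every other interval contains $\nu_0$ complete letters. For such an interval, $g(\varrho,\varrho')$ is a submersive function of the word, on a dense open set of words. Apply the parametric transversality theorem on each open square, open edge and vertex of the integer grid in $(\varrho,\varrho')$. By Proposition~\ref{p:alg}, we obtain a word for which $0$ is a regular value of~$\mathsf w$ on each of these cells, and $\Lambda\ne0$ wherever $\mathsf w=0$.

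Let $\varrho_0$ be the first $\varrho$ for which $\mathsf w(\varrho,\cdot)$ has a zero. Such a zero is a minimum in~$\varrho'$, so either $\varrho'$ is an integer or $\partial_{\varrho'}\mathsf w=0$. Regularity then forces
\begin{equation}\label{generic}
\varrho_0\notin\mathbb Z,\qquad \partial_\varrho\mathsf w<0\ \text{ and }\ \Lambda\ne0\ \text{ at every zero }(\varrho_0,\varrho').
\end{equation}

\paragraph{Step 2: realization by a small flow.}
For small $\delta>0$, take the initial velocity
\[\hat v_{\rm init}(\omega)=i\,c_1\delta\,|\omega|^{-3}\,\PP_\omega\,\tilde L(-\delta\log|\omega|^2)\,\omega,\qquad \tilde L=5D+3W\ \text{ if } L=D+W .\]
It is real and smooth, and $\|v_{\rm init}\|_{\dot H^{1/2}}\le C\delta^{1/2}$. The average of $(\PP_\omega\tilde L\omega)\otimes\omega$ on the unit sphere is~$L$. For a suitable real constant~$c_1$, the field $v_{\rm lin}=e^{t\Delta}v_{\rm init}$ therefore satisfies
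\[\nabla v_{\rm lin}(t,0)=\frac\delta t\int_0^\infty e^{-y}L(\delta\log t-\delta\log y)\,dy .\]
We also have $|\nabla^2v_{\rm lin}|\le C\delta t^{-3/2}$. The total variation of the gradient of the Fourier transform gives $|\nabla v_{\rm lin}|\le C\delta t^{-1/2}|x|^{-1}$.

Let $\mathcal B(v,v')=-\theta\int_0^te^{(t-t')\Delta}\PP\,\div(v\otimes v')\,dt'$ and $\|v\|_{\cX^j}=\int|\omega|^j|\hat v|$. We use two classical bounds~\cite{LeiLin,LS,Lemarie}. First, by Minkowski's inequality,
\begin{equation}\label{bil}
\|\mathcal B(v,v')\|_{L^2\cX^0}+\|\mathcal B(v,v')\|_{L^1\cX^1}\le C\|v\|_{L^2\cX^0}\|v'\|_{L^2\cX^0}.
\end{equation}
Second, $\mathcal B$ is bounded for the norm $\sup_{t,\omega}|\omega|^2e^{\sqrt t|\omega|}|\hat v|$, because $|\omega|^{-2}*|\omega|^{-2}=C|\omega|^{-1}$. The field $v_{\rm lin}$ is $O(\delta^{1/2})$ in $L^2\cX^0$ and $O(\delta)$ in the second norm. So the solution~$v$ of $(P_0)$ satisfies
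\[|v|\le C\delta t^{-1/2},\qquad |\nabla(v-v_{\rm lin})|\le C\delta^2t^{-1},\qquad \int_0^1\|\nabla v\|_{L^\infty}\,dt\le C\delta .\]

The trajectory $x(t,y)$ starting at~$y$ moves by at most $C\delta\sqrt t$. Put $\varrho=\delta\log t$ and $\varrho'=\delta\log|y|^2$. Along this trajectory, $(t/\delta)\nabla v$ is bounded. As $\delta\to0$, it equals $o(1)$ for $\varrho\le\varrho'-\sqrt\delta$. It equals $L(\varrho)+o(1)$ for $\varrho\ge\varrho'+\sqrt\delta$, when $\mathrm{dist}(\varrho,\mathbb Z)\ge\sqrt\delta$. The propagator along the trajectory is thus
\[g\big(\varrho,\min(\varrho,\max(\varrho',0))\big)+o(1),\]
uniformly in $y$ and in $0\le\varrho\le\nu$.

Fix $\delta$ small, and view $w$, $Y$, $\Lambda$ as functions of $(t,y)$. On bounded time intervals, $w\to1$ as $|y|\to\infty$. By~\eqref{generic} and $\partial_tw=\eps D:X$, the function~$w$ first vanishes at some time~$t_0$, and $\partial_tw<0$ and $\Lambda\neq0$ at all its zeros at that time. By compactness,
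\begin{equation}\label{wlow}
w(t,y)\ge c_0(t_0-t)\qquad\text{for } t\le t_0 .
\end{equation}

\paragraph{Step 3: shaping the pole.}
Choose a zero $(t_0,y_0)$. At this point set
\[F=\nabla_yx,\quad \Lambda_0=\Lambda,\quad w_1=-\partial_tw,\quad N_*=Y/|Y|,\quad \Gamma=2\eps\|\nabla v(t_0)\|_{L^\infty}|Y|/w_1 .\]
Since $D:Y\ne0$, the tensor $N_*$ is not a multiple of~$I$. Let $n_*$ maximize $Z_{N_*}$. For small $\varsigma>0$, put
\[\psi_*(y)=-\exp\big(-(n_*\cdot Fy)^2-\varsigma^2|n_*\times Fy|^2\big).\]
The vector $\PP_\omega\Lambda_0\omega$ vanishes only on a closed null set. Hence there is a real divergence-free field~$\Xi$, with $\hat\Xi\in C_c^\infty(\R^3\setminus0)$, such that $\psi=\eps b\,\Lambda_0:\nabla\Xi$ is as close as we like to~$\psi_*$ in~$H^4$. Then $\psi$ has a unique global minimum, which is negative and nondegenerate.

For small $\ell>0$, define
\[\tilde v(t,x)=-(e^{t\Delta/\ell^2}\Delta\Xi)\big((x-y_0)/\ell\big),\]
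and let $v^\ell$ be the velocity of $(P_0)$ with data $v_{\rm init}+\tilde v(0)$. Note that $\|\tilde v(0)\|_{\dot H^{1/2}}=O(\ell)$ and $\int_0^\infty\nabla\tilde v\,dt=\ell\,\nabla\Xi((x-y_0)/\ell)$.

The bound~\eqref{bil} remains true with the submultiplicative weight $(1+\ell|\omega|)^3$ inserted in the norms. With this weight, on $[0,2t_0]$, the field~$v$ is bounded in $L^\infty\cX^0$ and small in $L^2\cX^0$, and $\|\tilde v\|_{\cX^0}\le Ce^{-c_0t/\ell^2}$. The products $v\otimes\tilde v$ and $\tilde v\otimes\tilde v$ are $O(\ell^2)$ in $L^1\cX^0$. So $v^\ell-v-\tilde v=O(\ell^2)$ in the weighted space $L^2\cX^0\cap L^1\cX^1$.

Measure functions of~$y$ by $\sum_{j\le2}\ell^j\|\nabla^j\cdot\|_{L^\infty}$. By Gronwall's lemma, the two flow maps differ by $O(\ell^2)$, and
\[\nabla v^\ell(t,x^\ell(t,y))-\nabla v(t,x(t,y))-\nabla\tilde v(t,y)=O(\ell^2)\quad\text{in }L^1_t .\]
The term $\nabla\tilde v$ acts during a time of order~$\ell^2$, when $(X,h)=O(\ell)$, and $A_L(0,0)=(bD,0)$. Duhamel's formula gives $w^\ell=w+O(\ell)$ and, for $t_0/2\le t\le2t_0$,
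\[w^\ell(t,y)=w(t,y)+\ell\,\eps b\,\Lambda(t,y):\nabla\Xi\big((y-y_0)/\ell\big)+O(\ell^2).\]
Since $w$ and $\nabla_yw$ vanish at $(t_0,y_0)$,
\[\ell^{-1}w^\ell(t_0+\ell t',y_0+\ell y')\longrightarrow-w_1t'+\psi(y')\qquad\text{locally in } C^0_{t'}C^2_{y'} .\]
Thus the first zero of $w^\ell$ occurs before $t_0-c_0\ell$. By~\eqref{wlow} and the decay of~$\Xi$, all first zeros lie in a bounded region of $(t',y')$. So there is only one, and it converges to the minimum point of~$\psi$ in the variable~$y'$.

Near $t_0$ we have $\nabla v^\ell\to\nabla v$ uniformly. Hence $\partial_tw^\ell\to-w_1$ and $N^0\to N_*$ at this zero, and it is a simple pole. The matrix $\ell w_1B^0$ tends to $\frac12F^{-\mathsf T}(\nabla^2\psi)F^{-1}$. This limit is as close as we like to $n_*\otimes n_*+\varsigma^2(I-n_*\otimes n_*)$, so $a_0$ is close to $\sqrt2\,\varsigma$. Choosing $\varsigma$, then $\Xi$, then $\ell$ gives~\eqref{H}. \fin

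\subsubsection{Proof of Proposition~\ref{p:persist}}

We choose successively $k\ge6$, a radius $R\ge1$, a constant~$A$ and the number~$a_*$. Once $v^\flat$ is given, we choose a time $t_1<t_0$ close to~$t_0$, then $\eta$, then the neighborhood of the data.

A constant $C_0$ depends only on the coefficients and the admissible triple. Constants $C$ and $c_0$ may also depend on~$k$, a constant $C_R$ on $k,R$, and a constant $C_A$ on $k,R,A$. The symbol $o(1)$ denotes a quantity that the last three choices make arbitrarily small.

\paragraph{Step 1: coordinates and profile.}
Let $Z_*=Z_{N_*}(n_*)>0$ and
\[\cF(f)=cf^2+\eta\eps Z_*f^3,\qquad \Theta(f)=\int_f^\infty\frac{df'}{\cF(f')},\qquad \rho=\Theta(|\sigma|).\]
Thus $\rho$ is the time left before blow-up for the ODE $\dot f=\cF(f)$. For $\eta=0$ we have $\rho=w/(c|Y|)$. So at time~$t_1$ the function $\rho$ has a nondegenerate minimum near~$x_0$. We follow this point $\bar x(t)$ and set
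\[s=\rho(t,\bar x),\qquad B=\tfrac12\nabla^2\rho(t,\bar x),\qquad m=|\sigma(t,\bar x)|,\qquad N=\sigma(t,\bar x)/m,\]
with $a=a(B)$ and $n=n(B)$. We also put
\[\tau=\int_{t_1}^t\frac{dt'}s,\qquad \upsilon=-\frac{ds}{dt},\qquad \mu=\frac{\eta\eps Z_*m}{c+\eta\eps Z_*m},\qquad \kappa=\frac{s\cF(m)}m\in[\tfrac12,1].\]
Then $\partial_\tau\log m=\partial_\tau\log\frac\mu{1-\mu}=\kappa\upsilon$. The parameter~$\mu$ increases from nearly~$0$ (passive stress) to~$1$ (self-driven stress).

Write $B=P^{\mathsf T}P$, where $P_\tau=\frac12KP$ with $K$ symmetric, so that $B_\tau=P^{\mathsf T}KP$. The new space variable is
\[z=M(x-\bar x),\qquad M=s^{-1/2}P .\]
At any given time we may rotate the axes so that $P=\mathrm{diag}(\sqrt{B_i})$. In the variable~$z$ we use
\[|h|_j=\|\nabla_z^jh\|_{L^2(dz)},\qquad \|h\|=|h|_1+|h|_k .\]
On functions vanishing at infinity, $\|\cdot\|$ is an algebra norm that controls $C^4$ and~$L^6$.

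The profile is
\[\Phi(z)=m^{-1}\Theta^{-1}\big(s(1+|z|^2)\big),\qquad \Psi=(1-\mu)\Phi^2+\mu\Phi^3 .\]
It depends only on~$\mu$, and $d\Phi/d|z|^2=-\kappa\Psi$. Since $-d\log\Theta/d\log f\in[1,2]$, we have $\langle z\rangle^{-2}\le\Phi\le\langle z\rangle^{-1}$ and $\kappa\Psi\le\langle z\rangle^{-2}\Phi$. By induction,
\[|\nabla^j\Phi|\le C_j\langle z\rangle^{-1-j},\qquad |\nabla^j\Psi|\le C_j\langle z\rangle^{-3-j}.\]
As $\Psi$ is a polynomial in~$\Phi$ with nonnegative coefficients, $\Phi$ is completely monotone in~$|z|^2$. By Bernstein's theorem,
\begin{equation}\label{bern}
\Phi(z)=\EE\,e^{-\lambda|z|^2}=\EE\,e^{i\sqrt{2\lambda}\,\sy\cdot z}.
\end{equation}
Here $\lambda>0$ is a random variable and $\sy$ is an independent standard Gaussian vector. All moments of~$\lambda$ are bounded uniformly in~$\mu$, and $\EE\lambda=\kappa$. In particular, the event $\lambda\ge1/4$ has probability at least~$c_0$.

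Let $v^0$ be the velocity of $(P_0)$ that equals~$v$ at time~$t_1$. It is $o(1)$-close to $v^\flat$ in $H^{k+3}$ on $[t_1,t_0+1]$. Write
\[v=v^0+\eta u,\qquad L(t)=\eps\nabla v^0(t,\bar x)/c,\qquad S=\sigma/m=\Phi N+\phi ,\]
and define $Q$ from the cubic term by
\[\mathcal C:=-\eps(D:\sigma)\sigma=\frac ms\,(\kappa\upsilon\Psi N+Q).\]

\paragraph{Step 2: bootstrap assumptions and lower order terms.}
Set
\[\fe_0=a_0^{1/2}\big(e^{-\tau/20}+(\mu(1-\mu))^{1/40}\big),\qquad \fe=\mu a^{3/4}+\fe_0,\]
\[\Mod=|K|+|M\bar x_\tau|+|N_\tau|,\qquad \vartheta=|N-N_*|+|n-n_*|+|1+L:N| .\]
We assume on an interval starting at~$t_1$, and will strictly improve, the bounds
\begin{equation}\label{boot}
\begin{gathered}
\|Q\|\le A\fe,\qquad \|\phi\|\le A^2\fe,\qquad \Mod\le A\fe,\qquad \|\nabla_xu\|\le Am,\\
|\upsilon-1|\le10^{-2},\qquad a\le2a_0,\qquad \vartheta\le a_0^{1/2}.
\end{gathered}
\end{equation}

They hold strictly at~$t_1$. Indeed, let $\eta=0$ and $t_1\to t_0$. Near $x_0$ the function $\rho$ is smooth, and $B\to B^0$, $N\to N^0$, $\upsilon\to1$, $\Mod\to0$. There $|\nabla_z^jS|\le C(v^\flat)\langle z\rangle^{-2-j}$, while away from $x_0$ the stress is bounded in~$H^k$. By dominated convergence, $\|\phi\|+\|Q\|\to0$. These quantities are continuous in $\eta$ and in the data, for fixed~$t_1$. Finally $u(t_1)=0$.

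For small $a_*$, the bounds~\eqref{boot} give $|K|+|M\bar x_\tau|\le10^{-2}$. Therefore
\begin{equation}\label{slow}
\int\fe_0\,d\tau\le Ca_0^{1/2},\qquad \fe(\tau')\le e^{(\tau-\tau')/20}\fe(\tau)\quad\text{for }\tau'\le\tau .
\end{equation}
The point $(t,\bar x)$ stays within $o(1)$ of $(t_0,x_0)$, so $L$ varies by $o(1)$ and $|L|\le2\Gamma$.

For a fixed function $h(x)$, the scaling of the norms gives
\[\partial_\tau\log(|h|_j/m)\le\upsilon\big(\tfrac34-\tfrac j2-\kappa\big)+\big(\tfrac34+\tfrac j2\big)|K| .\]
Hence, for $j\in\{1,k\}$ and $t'\le t$,
\begin{equation}\label{decay}
\big(|h|_j/m\big)(t)\le e^{-j(\tau-\tau')/5}\,\big(|h|_j/m\big)(t') .
\end{equation}
Bounded Fourier multipliers act on these seminorms, whatever~$M$ is.

We write $\fn$ for any quantity of size $o(1)e^{-\tau/20}$, such as $s^{1/10}$; thus $\fn\le\fe_0$. The symbol $\lesssim$ allows constants depending on everything except the last three choices. We have
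\[\|P^{\pm1}\|\lesssim s^{-0.01},\qquad s^{-1/2}\lesssim m\lesssim s^{-1},\qquad \eta m^2\lesssim s^{-1}.\]
Changing variables gives $\|h\|\lesssim s^{-0.28}\|h\|_{H^k_x}$ and $\|\nabla_xh\|_{L^2_x}\lesssim s^{0.22}|h|_1$. The equation for~$u$ is
\begin{equation}\label{equ}
\partial_tu-\Delta u=\PP\,\div\sigma-\theta\,\PP(v\cdot\nabla u+u\cdot\nabla v^0).
\end{equation}
Since $\|\nabla\sigma\|_{L^2_x}\lesssim s^{-0.78}$ is integrable in time, $\|u\|_{L^2_x}\lesssim1$. It follows that
\[\|u\|_{H^2_x}\lesssim ms^{0.22},\qquad \|v\|_{H^2_x}\lesssim s^{-0.28},\qquad \|\nabla_xv\|\lesssim s^{-1/2}.\]
We have $\|gh\|\le C(\|g\|_{L^\infty}+\|\nabla_zg\|_{L^3(dz)}+|g|_k)\|h\|$. So multiplication by~$u$ has norm $\lesssim ms^{0.2}$, and multiplication by~$v$ has norm $\lesssim s^{-0.3}$. Write the constitutive law as $\partial_t\sigma+v\cdot\nabla\sigma=\mathcal C+\mathcal C'$, and let $V=sMv$ be the rescaled velocity. We obtain
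\begin{equation}\label{lower}
\begin{gathered}
\tfrac sm\|\mathcal C'\|+\|V\|_{L^\infty}+\|\nabla_zV\|\le\fn,\\
\|\sigma\otimes v\|+\|v\cdot\nabla u\|+\|u\cdot\nabla v^0\|\lesssim ms^{-0.3}.
\end{gathered}
\end{equation}

\paragraph{Step 3: the velocity gradient.}
Let $\cT=\nabla(-\Delta)^{-1}\PP\,\div$. Its symbol is even and homogeneous of degree zero, and $\cT(\omega)N:N=-Z_N(\omega)$. By~\eqref{equ},
\[\begin{aligned}
\nabla u(t)={}&\cT\sigma(t)-e^{(t-t_1)\Delta}\cT\sigma(t_1)\\
&-\int_{t_1}^te^{(t-t')\Delta}\big[\cT\partial_t\sigma+\theta\nabla\PP(v\cdot\nabla u+u\cdot\nabla v^0)\big]dt' .
\end{aligned}\]
Put $f^t(t',x)=\Theta^{-1}\big(s(t')+(x-\bar x(t))\cdot B(t)(x-\bar x(t))\big)$. We split
\begin{equation}\label{split}
\nabla u/m=\cT(n)S+\cE+H+H',
\end{equation}
where
\begin{align*}
\cE&=(\cT-\cT(n))(\Phi N)-\frac1m\int_{t_1}^te^{(t-t')\Delta}\cT\big[\partial_{t'}f^t\,N(t)\big]dt',\\
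H&=(\cT-\cT(n))\phi-\frac1m\int_{t_1}^te^{(t-t')\Delta}\cT\big[\mathcal C(t')-\partial_{t'}f^t\,N(t)\big]dt' .
\end{align*}

\emph{The term $H'$.} It contains the initial term, $\mathcal C'$, and the terms on the second line of~\eqref{lower} with one more derivative. That derivative costs $(t-t')^{-1/2}$, and $t-t'\ge c_0s(t')\min(1,\tau-\tau')$. By \eqref{decay} and~\eqref{lower}, $\|H'\|\le Ce^{-\tau/5}+\fn$. Since $\mu\le o(1)e^{2\tau}$, we get $\mu\|H'\|\le\fn$.

\emph{The term $H$.} The bracket equals
\[\frac{m(t')}{s(t')}Q(t')-\int_{\tau'}^\tau\partial_{\tau''}\big[\partial_{t'}f^{t''}N(t'')\big]d\tau'' .\]
The derivative in $\tau''$ translates, deforms or reorients a copy of $\Psi N$ at a rate at most $C\,\Mod(\tau'')$. The scaling computation behind~\eqref{decay} applies to each such copy. So, for $j\in\{1,k\}$,
\begin{equation}\label{Hj}
\begin{aligned}
|H|_j\le{}& C_0|\phi|_j+C_0\int_0^\tau e^{-j(\tau-\tau')/5}\|Q\|\,d\tau'\\
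&+C\int_0^\tau e^{-(\tau-\tau')/5}\int_{\tau'}^\tau\Mod\,d\tau''d\tau' .
\end{aligned}
\end{equation}

In $C^3$ there is a gain from thinness. If $\zeta$ is the frequency dual to~$z$, then $\omega_i=\sqrt{B_i/s}\,\zeta_i$ and $(t-t')/s\ge\tau-\tau'$. Consequently
\[|\cT(\omega)-\cT(n)|\le C\Big(\frac{a|\zeta|}{|\zeta_1|}\Big)^{2/5},\qquad e^{-(t-t')|\omega|^2}\le(\tau-\tau')^{-1/5}\Big(\frac a{|\zeta_1|}\Big)^{2/5}.\]
The function $\langle\zeta\rangle^4|\zeta_1|^{-2/5}(|\zeta|+|\zeta|^k)^{-1}$ is in $L^2(\R^3)$. The Cauchy-Schwarz inequality and~\eqref{slow} then yield
\begin{equation}\label{HC3}
\|H\|_{C^3}\le C_A\,a^{2/5}\fe .
\end{equation}

\emph{The term $\cE$.} Let $q=(\sqrt{B_i}\,\sy_i)_i=(q_1,q')$. By~\eqref{bern},
\begin{equation}\label{Eform}
\cE(z)=\EE\Big[\big(\cT(q)-\cT(n)-\varpi\,\cT(q)\big)N\,e^{i\sqrt{2\lambda}\,\sy\cdot z}\Big],
\end{equation}
where, with $s=s(t)$,
\[\varpi=\int_{t_1}^te^{-2\lambda|q|^2(t-t')/s}\,\partial_{t'}e^{-\lambda(s(t')/s-1)}\,dt' .\]
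Substituting $y=\lambda(s(t')/s-1)$ and using $\frac12\le\upsilon\le2$, we find
\begin{equation}\label{varpi}
\int_0^{\lambda(s(t_1)/s-1)}e^{-(1+4|q|^2)y}\,dy\le\varpi\le\frac1{1+|q|^2}.
\end{equation}
The amplitude in~\eqref{Eform} is thus at most $C\min(1,a\langle\sy\rangle/|\sy_1|)$. Its expectation against any polynomial weight is $O(a|\log a|)$. Together with~\eqref{decay}, this gives
\begin{equation}\label{Ebound}
\|\cE\|_{C^k}\le Ca^{3/4},\qquad \|\cE\|\le C .
\end{equation}
Now \eqref{split} gives $\|\nabla u\|\le Cm$, which improves one of the bounds~\eqref{boot}.

Inserting~\eqref{split} in the cubic term, we obtain
\begin{equation}\label{cubic}
\frac sm\,\mathcal C=-\kappa\Big[\Big((1-\mu)L+\frac\mu{Z_*}\big(\cT(n)S+\cE+H\big)\Big):S\Big]S+\mathcal R .
\end{equation}
The remainder comes from $\mu H'$ and from $\mathcal J=\eps\nabla v^0/c-L$. We have $|\mathcal J|\le4\Gamma$ and $|\mathcal J|\lesssim s^{0.49}|z|$. The derivatives $\nabla_z^j\mathcal J$, $1\le j\le k$, are $\lesssim s^{0.2}$ in $L^6\cap L^\infty$. The decay of~$\Phi$ and Hardy's inequality give
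\[\|\mathcal R\|\le C\|\phi\|^2+\fn,\qquad \|\mathcal R\|_{C^3(|z|\le R)}\le\fn .\]

\paragraph{Step 4: estimates on $|z|\le R$.}
A fixed point~$x$ satisfies $z_\tau=\frac12(\upsilon+K)z-M\bar x_\tau$. So the ellipsoids $\{|z|\le R\}$ decrease with time, and each $z$-derivative of a fixed function of~$x$ gains a factor $e^{-0.49(\tau-\tau')}$. On these ellipsoids, $|S|$ is bounded below.

The cubic term does not change the direction $\hat S=\sigma/|\sigma|$. By~\eqref{lower}, $s\,\partial_t\hat S=O(\fn)$ in~$C^3$, where $\partial_t$ is taken at fixed~$x$. Integrating in time gives
\begin{equation}\label{dir}
\|\hat S-N\|_{C^3(|z|\le R)}+|N_\tau|\le\fn .
\end{equation}
Let $l_1=-L:N$ and $l_2=Z_N(n)/Z_*$; both are $1+O(\vartheta)$. By \eqref{cubic} and~\eqref{dir},
\[-\partial_t\rho=\frac{\partial_t|\sigma|}{\cF(|\sigma|)}=\frac{(1-\mu)l_1+\mu l_2|S|-\frac\mu{Z_*}(\cE+H):N}{1-\mu+\mu|S|}+O(\fn)\]
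in $C^3(|z|\le R)$. Put $\upsilon_0=(1-\mu)l_1+\mu l_2$. The terms in $l_1,l_2$ contribute $\upsilon_0+O(\vartheta\mu(1-\mu))$. Using \eqref{HC3} and~\eqref{Ebound}, we get $\partial_t\rho=-\upsilon_0+E$ with
\begin{equation}\label{E}
\Big\|E-\frac{\mu\,\cE:N}{Z_*(1-\mu+\mu\Phi)}\Big\|_{C^3(|z|\le R)}\le C_R\fe_0+C_Aa^{2/5}\fe .
\end{equation}
For small $a_*$, this gives $\|E\|_{C^3(|z|\le R)}\le C_R\fe$.

Integrate $\partial_t\nabla_x^3\rho=\nabla_x^3E$ in time. The weight that appears is at most $e^{-(\tau-\tau')/3}$, and the initial term is~$\fn$. So $|\nabla_z^3(\rho/s)|\le C_R\fe$. The Taylor polynomial of degree two of $\rho/s$ is $1+|z|^2$. With~\eqref{dir}, we conclude that
\begin{equation}\label{local}
|\phi|\le C_R\fe\qquad\text{for }|z|\le R .
\end{equation}
Differentiating the definitions of $s$, $\bar x$ and $B$ gives
\begin{equation}\label{mod}
\upsilon=\upsilon_0-E(0),\qquad M\bar x_\tau=-\tfrac12\nabla E(0),\qquad K=\tfrac12\nabla^2E(0)+O(\fe^2).
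\end{equation}
The preceding estimates, used with $R=1$, yield
\[\Mod+|\upsilon-\upsilon_0|\le C\fe .\]
This improves the bounds on $\Mod$ and $\upsilon$ in~\eqref{boot}.

\paragraph{Step 5: Sobolev estimates.}
The difference $m\phi=\sigma-m\Phi N$ satisfies
\[(\partial_t+v\cdot\nabla)(m\phi)=\frac ms\Big[Q+\kappa\Psi\,(z\cdot Kz-2z\cdot M\bar x_\tau)N-\Phi N_\tau-(V\cdot\nabla\Phi)N\Big]+\mathcal C' .\]
Apart from~$Q$, the right side has norm at most $C\fe\,m/s$. By~\eqref{lower}, the transport commutators contribute~$\fn$. The energy estimate, together with \eqref{slow}, \eqref{decay} and~\eqref{Hj}, gives
\begin{equation}\label{phij}
|\phi|_j+|H|_j\le(C_0A/j+C)\,\fe,\qquad j\in\{1,k\}.
\end{equation}

It remains to estimate~$Q$. Expand~\eqref{cubic} with $S=\Phi N+\phi$. We have
\[(1-\mu)l_1\Phi^2+\mu l_2\Phi^3-\upsilon_0\Psi=\mu(1-\mu)(l_1-l_2)(\Phi^2-\Phi^3).\]
This term, $(\upsilon-\upsilon_0)\Psi$ and $\mu\Phi^2\cE$ have norm at most $C\fe$. The terms that are at least quadratic in $(\phi,H)$, the terms $\cE\Phi\phi$, and $\mathcal R$ are bounded by $C_A(\fe+a^{3/4})\fe+\fn$.

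The other terms have the form $\chi h$, with $h\in\{\phi,H\}$, $|\chi|\le C_0$ and $|\nabla^j\chi|\le C\langle z\rangle^{-1-j}$ for $0\le j\le k$. For every $\varsigma>0$ there is a radius~$R$ such that
\[\|\chi h\|\le C_0|h|_k+\varsigma\|h\|+C_R\|h\|_{L^\infty(|z|\le R)} .\]
To see this, keep the term $\chi\nabla^kh$ of Leibniz's formula. The other terms are small for $|z|\ge R/2$, by the decay of~$\chi$ and Hardy's inequality. For $|z|\le R/2$ they are handled by interpolation.

With \eqref{HC3}, \eqref{local} and~\eqref{phij}, we arrive at
\[\|Q\|\le\big(C_0A/k+C_0\varsigma A+C_R\big)\fe .\]
We choose $k$ large, then $\varsigma$ small (which fixes~$R$), then $A$ large. This gives $\|Q\|\le\frac12A\fe$, and \eqref{phij} gives $\|\phi\|\le\frac12A^2\fe$.

\paragraph{Step 6: the ellipsoid becomes thinner.}
We claim that
\begin{equation}\label{thin}
\partial_\tau\log a\le-c_0\mu a+C_A\fe_0 .
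\end{equation}
If $\mu\le1/2$, this follows from $|K|\le C\fe$ and $\mu a\le\fe\le C\fe_0$. Suppose $\mu\ge1/2$; then $s\le s(t_1)/2$. Set
\[\mathfrak r=Z_N(n)-Z_N(q)+\varpi Z_N(q).\]
We have $\Phi=1-\kappa|z|^2+O(|z|^4)$. So \eqref{Eform}, \eqref{E} and~\eqref{mod} give
\[K_{ii}=\frac\mu{Z_*}\,\EE\big[\mathfrak r\,(\mu\kappa-\lambda\sy_i^2)\big]+O\big(C_A(\fe_0+a^{23/20})\big).\]
Next, $\partial_\tau\log a^2=\frac{B_2K_{22}+B_3K_{33}}{1+B_2+B_3}-K_{11}$. Up to the same error,
\begin{equation}\label{drift}
\partial_\tau\log a^2=-\frac\mu{Z_*}\,\EE\big[\mathfrak r\,(\Omega-\lambda\sy_1^2)\big],\qquad \Omega=\frac{\mu\kappa+\lambda|q'|^2}{1+B_2+B_3}.
\end{equation}

By the symmetry $q'\to-q'$, we may replace $Z_N(n)-Z_N(q)$ by its even part
\[\mathfrak z_N(q)=Z_N(n)-\tfrac12\big(Z_N(q_1,q')+Z_N(q_1,-q')\big).\]
Taylor's formula gives $|\mathfrak z_N|\le C|q'|^2/|q|^2$. By~\eqref{varpi}, the symmetrized~$\mathfrak r$ is then at most $C\min(1,a^2\langle\sy\rangle^2/\sy_1^2)$ in absolute value. So the term $\lambda\sy_1^2$ in~\eqref{drift} contributes $O(a^2)$.

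Rotating $n_*$ to~$n$ transforms $N_*$ into a tensor $\tilde N=N+O(\vartheta)$ for which $n$ is an exact maximizer. Thus $\mathfrak z_{\tilde N}\ge0$. Since $|\mathfrak z_N-\mathfrak z_{\tilde N}|\le C\vartheta|q'|^2/|q|^2$, replacing $N$ by~$\tilde N$ costs $O(\vartheta a)$. It now suffices to prove
\begin{equation}\label{pos}
\EE\big[(\mathfrak z_{\tilde N}+\varpi Z_{\tilde N}(q))\,\Omega\big]\ge c_0a ,
\end{equation}
where every factor is nonnegative.

If $B_2\le1$, then $B_1$ is comparable to $a^{-2}$. Consider the event $\lambda\ge1/4$, $1\le q_1\le2$, $|q'|\le c_1$, with $c_1$ a small constant. It has probability at least $c_0a$. On it, $Z_{\tilde N}(q)\ge Z_*/2$ and $\Omega\ge1/12$, and $\varpi\ge c_0$ by~\eqref{varpi}. This proves~\eqref{pos}.

If $B_2>1$, then $B_2/B_1$ is comparable to~$a^2$. Condition on $\lambda\ge1/4$, $1\le\sy_2\le2$ and $|\sy_3|\le1$. Then $\Omega\ge1/12$, and $q_1/|q'|$ has density at least $c_0a$ on $[-1,1]$. So \eqref{pos} follows if
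\[\int_{-1}^1\mathfrak z_{\tilde N}(y,e')\,dy\ge c_0\qquad\text{for all unit vectors }e'\perp n .\]
By analyticity and compactness, we only need that $Z_{\tilde N}$ is not constant on any great circle through~$n$. For a unit vector~$\omega$, the number $Z_{\tilde N}(\omega)$ is the variance of the eigenvalues of~$\tilde N$, weighted by the squared coordinates of~$\omega$ in an eigenbasis. A maximizer puts weight $1/2$ on each extreme eigenspace. One of these two spaces is a line, and every great circle contains a vector orthogonal to that line. This proves~\eqref{pos}, and \eqref{thin} follows for small~$a_*$.

By \eqref{thin} and~\eqref{slow}, we have $a\le\frac32a_0$ and $\int\mu a^{7/4}d\tau\le Ca_0^{3/4}$. First order perturbation of the eigenvector gives $|n_\tau|\le Ca|K|\le Ca\fe$. With~\eqref{dir}, we find $\vartheta\le Ca_0^{3/4}+o(1)$. All the bounds~\eqref{boot} are now improved.

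\paragraph{Step 7: conclusion.}
While $s$ stays away from zero, $\sigma$ and $\nabla v$ are bounded and $B$ is nondegenerate. So the solution and the bounds~\eqref{boot} persist until $s$ vanishes, at a time $T\le t_1+2s(t_1)$.

As $t\to T$, we have $\tau\to\infty$ and $\mu\to1$. Then \eqref{thin} gives $a\to0$, so $\fe\to0$ and $\|\phi\|\to0$. The quantities $N$ and~$n$ converge, hence so do $\upsilon$ and $s/(T-t)$. Finally, $m\sqrt s\to(2\eta\eps Z_*)^{-1/2}$ and $\Phi\to\langle z\rangle^{-1}$ uniformly. This is~\eqref{profile}. \fin

\subsubsection{Proof of the main theorems}

{\bf Proof of Theorem~\ref{th:blow}.}
Combine Propositions~\ref{p:pole} and~\ref{p:persist}, and apply the scaling~\eqref{scale}. It preserves the $\dot H^{1/2}$ norm of the velocity, multiplies its $L^2$ norm by $\eta^{1/4}$, and multiplies the lifespan by~$\eta$. Take $\eta$ small. The blow-up set obtained is open, so we can choose $v_{\rm init}\in C_c^\infty$ by density. \fin

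\medskip\noindent
{\bf Proof of Theorem~\ref{th:main}.}
Assume (i). In~\eqref{lin}, the relaxation term is $-r(Y,w)+rw\,(0,1)$. Let $g(t,t')\in\mathcal G$ be the propagator without relaxation. Duhamel's formula reads
\[(Y,w)(t)=e^{-rt}(Y,w)(g(t,0))+r\int_0^te^{-r(t-t')}w(t')\,(Y,w)(g(t,t'))\,dt' .\]
As long as $w>0$, Proposition~\ref{p:alg} gives $|Y|\le Cw$ and
\[w(t)\ge e^{-rt}+r\int_0^te^{-r(t-t')}w(t')\,dt' .\]
Hence $w\ge1$ and $|\sigma|\le C$ for all times. With~\eqref{work}, this proves (ii) and~(iii).

Let moreover $\theta=0$ and $t\le T$. The dyadic block at frequency $2^j$ of $\int_0^te^{(t-t')\Delta}\nabla\PP\,\div\sigma\,dt'$ is bounded in $L^\infty$ by
\[C\min\Big(1,\ 2^{2j}T,\ 2^{-j}\sup_{[0,t]}\|\sigma\|_{H^3}\Big).\]
Summing over~$j$ gives $\|\nabla v\|_{L^\infty}\le C(T,v_{\rm init})\log(e+\sup_{[0,t]}\|\sigma\|_{H^3})$. Then \eqref{energy} excludes blow-up, which proves~(iv).

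Conversely, let $\xi\fd\ne0$. Theorem~\ref{th:blow} contradicts (iii) and~(iv). Take a history that makes $w$ negative when $r=0$, and run it so fast that relaxation is a small perturbation of~\eqref{lin}. Then $w$ still reaches zero, and the work~\eqref{work} tends to~$-\infty$. So (ii) fails. \fin

\section{Consequences for classical models}\label{sec:models}

In this section $G>0$ is the elastic modulus, and $\overset{\triangledown}{\cdot}$ is the upper convected derivative.

\subsection{The PEC model}

The law $\overset{\triangledown}{\Sigma}+\eps(D:\Sigma)\Sigma+r(\Sigma-GI)=0$, with $\Sigma=GI+\sigma$, corresponds to
\[b=2G,\qquad \xi=1,\qquad \alpha=0,\qquad \beta=-\eps G .\]
Here $\fd=0$, in agreement with~\cite{Chupin}. This good behavior is not robust: changing $b$, $\beta$ or $\eps$ alone, by any small amount, produces blow-up. In particular, one cannot regularize the Oldroyd-B model by adding $\eps(D:\sigma)\sigma$ with $\sigma$ the extra-stress. That choice gives $\beta=0$ and $\fd=2\eps G$, so it blows up for every $\eps>0$.

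\subsection{The non-stretching Rolie-Poly model}

With a constraint release parameter $\beta_{\rm c}\ge0$, this model is~\cite{RR}
\[\overset{\triangledown}{\mathsf C}=-\tfrac23(D:\mathsf C)\big(\mathsf C+\beta_{\rm c}(\mathsf C-I)\big)-r(\mathsf C-I),\qquad \sigma=G(\mathsf C-I).\]
We find $b=2G$, $\xi=1$, $\alpha=0$, $\beta=-\frac23$ and $\eps=\frac{2(1+\beta_{\rm c})}{3G}$, so that $\fd=\frac43\beta_{\rm c}$. For every $\beta_{\rm c}>0$, there is therefore stable blow-up from the equilibrium conformation $\mathsf C=I$. This confirms the suggestion made in~\cite{Chupin}. Since $\tr\mathsf C=3$, positivity is lost before the singular time.

\subsection{Corotational and planar laws}

When $\xi=0$, condition~(i) holds whatever the other coefficients are. For traceless $2\times2$ tensors one has $DX+XD=(D:X)I$, so the analogue of $J_D$ vanishes. The argument used for $\xi=0$ then bounds the stress for every law of the family. The obstruction $\xi\fd$ is thus invisible in two-dimensional versions of these models.

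\section{Conclusion: which laws of the family are good?}\label{sec:conc}

For the laws~\eqref{law}, the physical and the mathematical criteria coincide. A relaxed fluid cannot supply work exactly when its stress stays bounded in every flow. When $\theta=0$, this is also exactly when all smooth solutions from stress-free data are global. The test is one equation on the coefficients. If it fails, solvent viscosity does not prevent a singularity, and the singularity survives perturbation of the data.

Some questions lie outside these results. When $\theta=1$ and $\xi\fd=0$, we bound the stress but do not prove that the velocity is regular. The proof of blow-up uses $\eps>0$, so it says nothing about the Oldroyd-B model itself, nor about the Rolie-Poly model with chain stretch. We have also not treated domains with boundaries.

\section*{Appendix - Notations}

We write $(\nabla v)_{ij}=\partial_jv_i$, $A:B=\sum A_{ij}B_{ij}$, $|A|^2=A:A$ and $\langle z\rangle=(1+|z|^2)^{1/2}$. For a matrix $P$ or $M$, the symbol $\|\cdot\|$ is the operator norm. The identity tensor is~$I$, and $\mathrm{ad}_WX=WX-XW$. The Leray projector is~$\PP$, and its symbol $\PP_\omega$ is the projection onto~$\omega^\perp$.

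Smooth data belong to every Sobolev space $H^k(\R^3)$, with $v$ divergence-free and $\sigma$ symmetric. A smooth solution is continuous in time with values in each of these spaces. Its lifespan is its maximal time of existence. The letters $C$ and $c_0$ denote large and small positive constants, which may change from line to line.

\begin{thebibliography}{99}

\bibitem{AIChE} \emph{Definite example of negative entropy production in the Rolie Poly model}. Talk 33h, AIChE Annual Meeting, 2024.

\bibitem{Bernstein} B.~Bernstein. Hypo-elasticity and elasticity. \emph{Arch. Rational Mech. Anal.} 6, 1960.

\bibitem{BL} J.~Bourgain and D.~Li. Strong ill-posedness of the incompressible Euler equation in borderline Sobolev spaces. \emph{Invent. Math.} 201, 2015.

\bibitem{BK} J.~Bricmont and A.~Kupiainen. Universality in blow-up for nonlinear heat equations. \emph{Nonlinearity} 7, 1994.

\bibitem{CM} J.-Y. Chemin and N.~Masmoudi. About lifespan of regular solutions of equations related to viscoelastic fluids. \emph{SIAM J. Math. Anal.} 33, 2001.

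\bibitem{CWP} V.~Chen, B.~Wang and J.~D. Peterson. Pathological rheology of non-stretching entangled polymers: finite-time blow-up predictions. arXiv:2410.18306.

\bibitem{Chupin} L.~Chupin. Global strong solutions for some differential viscoelastic models. arXiv:1807.06946.

\bibitem{Constantin} P.~Constantin. Smoluchowski Navier-Stokes systems. \emph{Contemp. Math.} 429, 2007.

\bibitem{GS} C.~Guillop\'e and J.-C. Saut. Existence results for the flow of viscoelastic fluids with a differential constitutive law. \emph{Nonlinear Anal.} 15, 1990.

\bibitem{KL} Y.~Kwon and A.~I. Leonov. Stability constraints in the formulation of viscoelastic constitutive equations. \emph{J. Non-Newtonian Fluid Mech.} 58, 1995.

\bibitem{Larson} R.~G. Larson. A constitutive equation for polymer melts based on partially extending strand convection. \emph{J. Rheol.} 28, 1984.

\bibitem{LM} R.~G. Larson and K.~Monroe. The BKZ as an alternative to the Wagner model for fitting shear and elongational flow data of an LDPE melt. \emph{Rheol. Acta} 23, 1984.

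\bibitem{LS} Y.~Le Jan and A.-S. Sznitman. Stochastic cascades and 3-dimensional Navier-Stokes equations. \emph{Probab. Theory Related Fields} 109, 1997.

\bibitem{LeiLin} Z.~Lei and F.~Lin. Global mild solutions of Navier-Stokes equations. \emph{Comm. Pure Appl. Math.} 64, 2011.

\bibitem{LR} Z.~Lei and X.~Ren. A simplified proof of finite-time blowup of Navier-Stokes with smooth forcing. arXiv:2611.41379.

\bibitem{Lemarie} P.~G. Lemari\'e-Rieusset. \emph{Recent developments in the Navier-Stokes problem}. Chapman \& Hall/CRC, 2002.

\bibitem{LG} A.~E. Likhtman and R.~S. Graham. Simple constitutive equation for linear polymer melts derived from molecular theory: Rolie-Poly equation. \emph{J. Non-Newtonian Fluid Mech.} 114, 2003.

\bibitem{MZ} F.~Merle and H.~Zaag. Stability of the blow-up profile for equations of the type $u_t=\Delta u+|u|^{p-1}u$. \emph{Duke Math. J.} 86, 1997.

\bibitem{Oldroyd} J.~G. Oldroyd. Non-Newtonian effects in steady motion of some idealized elastico-viscous liquids. \emph{Proc. Roy. Soc. London A} 245, 1958.

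\bibitem{OpenAI} OpenAI. Finite time blowup for Navier-Stokes. Manuscript, September 2026.

\bibitem{RR} Y.~Renardy and M.~Renardy. A singular perturbation study of the Rolie-Poly model. arXiv:1705.04677.

\bibitem{Wilson} L.~M.~Z. Wilson. \emph{Controllability of non-Newtonian fluids under homogeneous flows}. Thesis, Naval Postgraduate School, 2007.

\end{thebibliography}

\end{document}
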